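\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title[Freeness and equisingular deformation]
{Freeness and equisingular deformation of\\curve arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that freeness of plane curves with quasihomogeneous singularities is not a topological invariant, and that the failure is unbounded.
For every $k\ge1$ there is a connected equisingular family of such curves in which all members but one are free with exponents $(3k+1,3k+1)$, while the remaining one has a logarithmic derivation of degree $2k+1$.
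For $k=1$ the curves consist of five lines and two conics.
Conversely, we show that freeness passes to the limit if the analytic types of the singularities vary by less than an explicit bound, which our first family attains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Terao's conjecture predicts that, in characteristic $0$, the intersection lattice of a hyperplane arrangement decides whether the arrangement is free.
The criteria of Yoshinaga~\cite{Yos05}, Schulze~\cite{Sch12}, and Abe and Yoshinaga~\cite{AY13} express freeness through the lattice and one multirestriction.
The exponents of the latter might still jump when the arrangement moves.
Freeness is an open condition in families with constant lattice by \cite{Yuz93}, and a basic case of the conjecture asks whether it is also a closed one.
In this article we study this question for plane curves whose singularities are quasihomogeneous, as those of line arrangements are.

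Let $S=\CC[x,y,z]$, and let $C\subset\PP^2$ be a curve of degree $d\ge3$ with reduced equation $f\in S$.
Its module of logarithmic derivations
\[
D(C)=\{\theta\in\Der_\CC(S)\mid\theta(f)\in fS\}
\]
is graded by the degree of the coefficients, and contains the Euler derivation $\eps=x\p_x+y\p_y+z\p_z$.
The quotient $D_0(C)=D(C)/S\eps$ is isomorphic to the module of syzygies of the partial derivatives of $f$.
We write $r(C)$ for the least degree in which it is non-zero.
One calls $C$ free with exponents $(a,b)$, where $a\le b$, if $D_0(C)\cong S(-a)\oplus S(-b)$.
In this case
\begin{equation}\label{tau}
a+b=d-1,\quad\tau(C)=(d-1)^2-ab,
\end{equation}
where $\tau(C)$ is the sum of the Tjurina numbers of the singular points.

By a family $(C_t)$ we mean a family of reduced curves of degree $d$ whose equations $f_t$ depend holomorphically on a parameter $t$ in a connected open subset of $\CC$.

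\begin{dfn}
We call $(C_t)$ equisingular if, locally in $t$, the singular points form disjoint holomorphic sections along which the Milnor numbers are constant.
We call it quasihomogeneous if every singularity of every $C_t$ has a weighted homogeneous equation in some local analytic coordinates.
\end{dfn}

An equisingular family of plane curves satisfies Whitney's conditions, see \cite{Tei77}.
So the pairs $(\PP^2,C_t)$ are homeomorphic by Thom's isotopy lemma.
If the family is also quasihomogeneous, then Milnor and Tjurina numbers agree and $\tau(C_t)$ is constant.
Families of line arrangements with constant lattice have both properties.
Our main result shows that these properties do not control freeness, not even up to a bounded error.

\begin{thm}\label{main}
For every $k\ge1$ there is a quasihomogeneous equisingular family $(C^k_t)$ of curves of degree $6k+3$, defined over $\QQ$ and parametrized by $t\in T=\CC\setminus\{\pm1,\pm3\}$, with the following properties.
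\begin{enumerate}
\item For $t\ne0$, the curve $C^k_t$ is free with exponents $(3k+1,3k+1)$.
\item The curve $C^k_0$ is not free, and $r(C^k_0)=2k+1$.
\end{enumerate}
Each $C^k_t$ is the union of $2k+3$ lines and two curves of degree $2k$.
\end{thm}

Schenck and Toh\u{a}neanu~\cite{ST09} found free and non-free conic-line arrangements with the same combinatorics.
Their examples rely on singularities that are not quasihomogeneous, at which the Tjurina number can change.
Pokora~\cite{Pok26} gave a pair with quasihomogeneous singularities and the same weak combinatorics, that is, the same numerical data.
In degree $5$ there is an exceptional degeneration of a single projective orbit, which we recall in Remark~\ref{quintic}.
For line arrangements, Anghel, Anghel, and Stan~\cite{AAS26} showed that the generic splitting type of the logarithmic bundle can jump in a family with constant lattice, but their arrangements are all non-free.

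There is also a positive result.
To state it, we measure how much the analytic types of the singularities move.

\begin{dfn}
The variation $\nu(t)$ of a family $(C_t)$ at $t$ is the sum, over the singular points $p$ of $C_t$, of the dimension of the ideal generated by $\p_tf_t$ in the Tjurina algebra of $C_t$ at $p$.
\end{dfn}

Points along which the family is analytically trivial do not contribute to $\nu(t)$.

\begin{thm}\label{positive}
Let $(C_t)$ be a family of curves of degree $d\ne5$ over a disc centered at $0$, with $\tau(C_t)$ constant.
Assume that, for all $t\ne0$, the curve $C_t$ is free with exponents $(a,b)$ and
\begin{equation}\label{bound}
\nu(t)\le\max\{0,a-3\}.
\end{equation}
Then $C_0$ is free.
\end{thm}

The case $\nu=0$ rests on the known equianalytic rigidity of free curves, see \cite{Ser14,DS20}.
The family $(C^1_t)$ has $a=4$ and $\nu(t)\le2$, so $a-3$ cannot be replaced by $a-2$ in \eqref{bound}.

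Our results fall short of deciding Terao's conjecture itself, even for families, since two of the curves that make up $C^k_t$ are not linear.
The conjecture holds for at most twenty complex lines by \cite{AS26}, and its analogue in characteristic $11$ is false by \cite{Tsu26}.
Theorem~\ref{main} shows that no proof can rest only on the embedded topology and on local quasihomogeneity.

\section{A family of five lines and two conics}\label{sec-example}

For $t\in T$, let $C_t=C^1_t$ be defined by $f_t=h\,q_+q_-$, where
\begin{align}
\label{h}h&=(x^2-z^2)(y^2-z^2)(x-y),\\
\label{q}q_\pm&=(x\mp z)(y-tz)+(y\mp z)(x-tz)\\
\nonumber&=2xy-(t\pm1)(x+y)z\pm2tz^2.
\end{align}
We denote by $Q_\pm$ the conic defined by $q_\pm$.
It is smooth because
\[
2q_\pm=(2x-(t\pm1)z)(2y-(t\pm1)z)-(t\mp1)^2z^2.
\]
The two conics are related by
\begin{equation}\label{diff}
q_--q_+=2z\ell,\quad\ell=x+y-2tz.
\end{equation}
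We shall use two symmetries.
Exchanging $x$ and $y$ preserves $C_t$ and each conic.
The substitution $(z,t)\mapsto(-z,-t)$ fixes $h$ and $\ell$ and exchanges $q_+$ and $q_-$.

\begin{lem}\label{sing}
For every $t\in T$, the singularities of $C_t$ are four ordinary quadruple points at
\[
(1:0:0),\quad(0:1:0),\quad(1:1:1),\quad(-1:-1:1),
\]
a point of type $D_6$ at $(t:t:1)$, and six nodes.
In particular, $(C_t)$ is equisingular and quasihomogeneous.
\end{lem}

\begin{proof}
The lines $x=\pm z$ and both conics pass through $(0:1:0)$.
Their tangents there are given by the values
\begin{equation}\label{slopes}
\frac xz=1,\quad-1,\quad\frac{t+1}2,\quad\frac{t-1}2,
\end{equation}
which are distinct for $t\in T$.
Through $(1:1:1)$ pass the lines $x=z$, $y=z$, $x=y$, and the conic $Q_+$, whose tangent is $x+y=2z$.
The conic $Q_-$ misses this point since $q_-(1,1,1)=4(1-t)$.
The symmetries give the other two quadruple points.

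On the line $\ell=0$, both $q_+$ and $q_-$ restrict to $-2(x-tz)^2$.
So the conics are tangent to this line at $(t:t:1)$, and by B\'ezout's theorem they meet there with multiplicity exactly $2$.
The only other component through this point is the transversal line $x=y$.
Thus the singularity is of type $D_6$.

The points $(1:-1:1)$ and $(-1:1:1)$ lie on two of the lines and on neither conic.
Besides $(0:1:0)$, the line $x=-z$ meets $Q_+$ in the point
\[
\Bigl(-1:\frac{3t+1}{t+3}:1\Bigr),
\]
which lies on no other component.
The symmetries give four nodes of this kind.
The points listed account for $4\cdot6+4+6=34$ intersections of pairs of components, which is the total number given by B\'ezout's theorem.

Finally, the three types of singularities have the normal forms
\begin{equation}\label{forms}
uv,\quad u(v^2-u^4),\quad uv(u+v)(u+\lambda v),\quad\lambda\ne0,1,
\end{equation}
see \cite[Ch.~15]{AGV85}, and these are weighted homogeneous.
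\end{proof}

The derivations
\begin{align*}
\zeta&=(x^2-z^2)\p_x+(y^2-z^2)\p_y,\\
\eta&=(x-y)\bigl((x^2-z^2)\p_x-(y^2-z^2)\p_y\bigr)
\end{align*}
are logarithmic along the five lines.
Writing $\det$ for the determinant of the coefficient matrix of three derivations, we have
\begin{equation}\label{det0}
\det(\zeta,\eta,\eps)=-2zh.
\end{equation}

\begin{lem}\label{shape}
Modulo $S\eps$, every $\theta\in D(C_t)$ of degree $3$ has the form $c\zeta+e\eta$, for a unique linear form $c$ and a unique $e\in\CC$.
\end{lem}

\begin{proof}
In the chart $y=1$, the vector field induced by $\theta$ is tangent to four smooth branches through the origin with distinct tangents.
So it vanishes at the origin, and its linear part is scalar.
Its $\p_z$-coefficient is $\theta(z)-z\theta(y)$.
It follows that $x^2$ divides $\theta(z)\vert_{z=0}$, and by symmetry so does $y^2$.
As $\theta(z)$ is cubic, it is divisible by $z$.
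Hence there is exactly one representative of $\theta$ modulo $S\eps$ with $\theta(z)=0$.

For this representative, tangency to $x=\pm z$ and $y=\pm z$ means that
\[
\theta(x)=(x^2-z^2)c_1,\quad\theta(y)=(y^2-z^2)c_2
\]
with linear forms $c_1$ and $c_2$.
Tangency to $x=y$ then means that $c_1-c_2=2e(x-y)$ for some $e\in\CC$.
Set $c=(c_1+c_2)/2$.
\end{proof}

\begin{lem}\label{tangent}
For a linear form $c$ and $e\in\CC$, the derivation $\theta=c\zeta+e\eta$ is logarithmic along $Q_\pm$ if and only if
\begin{equation}\label{cond}
(1\pm t)\,c=2e\,\ell.
\end{equation}
\end{lem}

\begin{proof}
The substitution $(z,t)\mapsto(-z,-t)$ fixes $\zeta$ and $\eta$, so it suffices to treat $Q_+$.
As $\theta(z)=0$, we may set $z=1$.
Then
\[
q_+=(y-1)(x-t)(1+\varphi),\quad\varphi=\frac{(x-1)(y-t)}{(y-1)(x-t)},
\]
and $\theta$ is logarithmic along $Q_+$ exactly if the rational function $\theta(\varphi)/\varphi$ vanishes on $Q_+$.
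We compute
\begin{align*}
\frac{(x-t)(y-t)}{1-t}\cdot\frac{\theta(\varphi)}\varphi
&=(x+1)(y-t)\bigl(c+e(x-y)\bigr)\\
&\qquad-(y+1)(x-t)\bigl(c-e(x-y)\bigr)\\
&=(x-y)\bigl(e\,q_--(1+t)\,c\bigr).
\end{align*}
By \eqref{diff}, the last factor agrees on $Q_+$ with the linear form $2e\ell-(1+t)c$.
A linear form vanishes on a smooth conic only if it is zero.
\end{proof}

Each conic thus singles out one cubic derivation, namely
\begin{equation}\label{theta}
\theta_\pm=2\ell\zeta+(1\pm t)\eta,
\end{equation}
which is logarithmic along $Q_\pm$ and the five lines.
The two derivations coincide for $t=0$, although no singular points collide there.

\begin{prp}\label{free}
For $t\in T\setminus\{0\}$, the curve $C_t$ is free with exponents $(4,4)$.
\end{prp}

\begin{proof}
Both $q_-\theta_+$ and $q_+\theta_-$ lie in $D(C_t)$.
Consider
\begin{align*}
\xi_1&=\frac1\ell\bigl((1-t)q_-\theta_+-(1+t)q_+\theta_-\bigr),\\
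\xi_2&=\frac1z\bigl((3-t)q_-\theta_+-(3+t)q_+\theta_-+16t\,x^2y^2\eps\bigr).
\end{align*}
Modulo $\ell$, we have $q_+\equiv q_-$ and $\theta_\pm\equiv(1\pm t)\eta$.
So $\xi_1$ has polynomial coefficients.
Modulo $z$, we have $q_\pm\equiv2xy$ and
\[
(3-t)\theta_+-(3+t)\theta_-=4t(\eta-\ell\zeta)\equiv-8t\,xy\,\eps.
\]
So $\xi_2$ has polynomial coefficients as well.
Since $\ell$ and $z$ are prime to $f_t$, both $\xi_1$ and $\xi_2$ are elements of $D(C_t)$ of degree $4$.

By \eqref{det0} and \eqref{theta}, we have $\det(\theta_+,\theta_-,\eps)=8t\,z\ell h$.
Therefore
\[
\det(\xi_1,\xi_2,\eps)=\bigl((1+t)(3-t)-(1-t)(3+t)\bigr)\,q_+q_-\cdot8t\,h=32t^2f_t.
\]
Saito's criterion \cite[(1.8)]{Sai80} states that three logarithmic derivations form a basis exactly if their determinant is a non-zero constant multiple of the equation.
The claim follows.
\end{proof}

\begin{prp}\label{nonfree}
The curve $C_0$ is not free, and $r(C_0)=3$.
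\end{prp}

\begin{proof}
By Lemmas~\ref{shape} and \ref{tangent}, the space $D_0(C_0)_3$ is one-dimensional, spanned by
\[
\theta=\theta_\pm=(x^2-z^2)(3x+y)\p_x+(y^2-z^2)(x+3y)\p_y.
\]
As $D_0(C_0)$ is torsion free, it is therefore zero in all lower degrees.

If $C_0$ were free, then $\eps$ and $\theta$ would be part of a basis of $D(C_0)$.
By Saito's criterion, they would be linearly independent at every point where $f_0\ne0$.
But at the point $(1,-1,0)$ we have $f_0\ne0$ and $\theta=2\eps$.
\end{proof}

Lemma~\ref{sing} and Propositions~\ref{free} and \ref{nonfree} give the first case of our main result.

\begin{thm}\label{case1}
Theorem~\ref{main} holds for $k=1$.
\end{thm}

\section{Logarithmic derivations on Kummer covers}

To enlarge the jump, we pull the family back by a cover branched along three of its lines.
Such covers were applied to Jacobian syzygies in \cite{AGLM17}, and they serve the same purpose as here in \cite{AAS26}.
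The next lemma is of the kind used in both papers; we include the short proof.

Let $X,Y,Z$ be a basis of the linear forms in $S$.
Denote by $\sigma$ both the ring homomorphism
\[
\sigma\colon S\to S,\quad X\mapsto X^k,\quad Y\mapsto Y^k,\quad Z\mapsto Z^k,
\]
and the induced finite map $\PP^2\to\PP^2$.

\begin{lem}\label{kummer}
Let $C$ have the reduced equation $XYZg$ with $\deg g>0$, and let $C'=\sigma^{-1}(C)$.
Then $C'$ has the reduced equation $XYZ\sigma(g)$, and
\[
r(C')-1=k(r(C)-1).
\]
Moreover, $C'$ is free if and only if $C$ is free.
Exponents $(a,b)$ of $C$ correspond to exponents $(k(a-1)+1,k(b-1)+1)$ of $C'$.
\end{lem}

\begin{proof}
The polynomial $\sigma(g)$ is prime to $XYZ$, and it is reduced since $\sigma$ is \'etale off the triangle $XYZ=0$.
Each class in $D_0(C)$ has a unique representative that annihilates $g$.
It is an $S$-linear combination of $X\p_X$, $Y\p_Y$, and $Z\p_Z$.
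Hence
\begin{equation}\label{syz}
D_0(C)\cong\Syz(X\p_Xg,Y\p_Yg,Z\p_Zg)(-1),
\end{equation}
where syzygies are graded by the degree of their entries.
The same holds for $C'$ and $\sigma(g)$.

Now $X\p_X\sigma(g)=k\sigma(X\p_Xg)$, and likewise for $Y$ and $Z$.
As $S$ is free over $\sigma(S)$, the syzygy module for $C'$ arises from that in \eqref{syz} by the flat base change $\sigma$.
This base change turns a minimal graded free resolution into a minimal one and multiplies all its degrees by $k$.
\end{proof}

We apply this to the curves of Section~\ref{sec-example}, with
\[
X=x-z,\quad Y=x+z,\quad Z=x-y,\qquad C^k_t=\sigma^{-1}(C_t).
\]
The remaining two lines of $C_t$ have the equations $X-Z$ and $Y-Z$, so each of them pulls back to $k$ lines.
Thus $C^k_t$ consists of $2k+3$ lines and the two curves $\sigma^{-1}(Q_\pm)$ of degree $2k$.

\begin{prp}\label{equi}
The family $(C^k_t)$ is equisingular and quasihomogeneous.
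\end{prp}

\begin{proof}
Off the triangle $XYZ=0$, the map $\sigma$ is a local isomorphism, and Lemma~\ref{sing} applies directly.

The vertices of the triangle are three of the quadruple points of $C_t$.
Every other point of the triangle is a smooth point of $C_t$, a node, or the $D_6$ point.
At the $D_6$ point, the side $Z=0$ is the branch transversal to the other two.
So at each singular point $p$ on the triangle, the coordinates in \eqref{forms} can be chosen such that the triangle is $uv=0$ if $p$ is a vertex, and $u=0$ otherwise.
After extracting $k$th roots of units, the map $\sigma$ near any preimage of $p$ takes the form
\[
(u,v)\mapsto(u^k,v^k)\quad\text{or}\quad(u,v)\mapsto(u^k,v),
\]
respectively.
The singularities of $C^k_t$ on the triangle therefore have the equations
\[
uv,\quad u(v^2-u^{4k}),\quad uv(u^k+v^k)(u^k+\lambda v^k),\quad\lambda\ne0,1.
\]
They are weighted homogeneous, and their Milnor numbers do not depend on $t$.

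By the proof of Lemma~\ref{sing}, each singular point of $C_t$ lies on the same sides of the triangle for all $t\in T$.
So, locally on $T$, its preimages form disjoint holomorphic sections.
\end{proof}

Theorem~\ref{case1}, Lemma~\ref{kummer}, and Proposition~\ref{equi} now yield the general case.

\begin{thm}
Theorem~\ref{main} holds for all $k\ge1$.
\end{thm}

\section{Families with small variation of singularities}

Theorem~\ref{positive} comes from a lower bound for the variation of a free curve.
Denote by $J=(\p_xf,\p_yf,\p_zf)\subset S$ the Jacobian ideal of $C$.
The stalks of the sheaf on $\PP^2$ associated with $S/J$ are the Tjurina algebras of $C$.

\begin{prp}\label{lower}
Let $C$ be free with exponents $(a,b)$, and let $g\in S_d\setminus J$.
Let $\nu$ be the total dimension of the ideals generated by $g$ in the Tjurina algebras of $C$.
Then $\nu\ge\max\{1,a-2\}$.
\end{prp}

\begin{proof}
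By freeness, $M=S/J$ has a resolution
\begin{equation}\label{res}
0\to S(1-d-a)\oplus S(1-d-b)\to S(1-d)^3\to S\to M\to0.
\end{equation}
So $M$ is Cohen--Macaulay of dimension one.
Let $N\subset M$ consist of the elements that are multiplied into $Sg$ by some power of the ideal $(x,y,z)$.
Then $N$ is a non-zero Cohen--Macaulay module of dimension one and multiplicity $\nu$.
In particular $\nu\ge1$, and we may assume that $a\ge3$.

The quotient $M/N$ has no non-zero submodule of finite length.
Hence a general linear form $\alpha$ is regular on both $M$ and $M/N$.
It follows that $N/\alpha N$ is a submodule of $M/\alpha M$ of vector space dimension $\nu$.
Reducing \eqref{res} modulo $\alpha$ shows that the socle of $M/\alpha M$ lies in the degrees $d+a-3$ and $d+b-3$.

Since $N_d\ne0$, the module $N/\alpha N$ is non-zero in some degree $j\le d$.
A non-zero homogeneous element outside the socle has a non-zero product with some linear form.
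So $N/\alpha N$ is non-zero in each of the degrees $j,\dots,d+a-3$, and $\nu\ge a-2$.
\end{proof}

We shall use the bounds of du~Plessis and Wall~\cite[Thm.~3.2]{dPW99},
\begin{equation}\label{dpw}
(d-1)(d-r-1)\le\tau(C)\le(d-1)(d-r-1)+r^2,\quad r=r(C).
\end{equation}
For $r<d/2$, equality holds on the right exactly if $C$ is free, by \cite{Dim17}.

\begin{proof}[Proof of Theorem~\ref{positive}]
By \eqref{bound} and Proposition~\ref{lower}, the form $\p_tf_t$ lies in the Jacobian ideal of $f_t$ for $t\ne0$.
In other words, it lies in the image of the linear map
\[
\rho_t\colon\CC^{3\times3}\to S_d,\quad\rho_t(A)(v)=(df_t)_v(Av).
\]

Assume first that $r(C_0)\ge2$, which means that $\rho_0$ is injective.
Near $t=0$, the maps $\rho_t$ then have left inverses depending holomorphically on $t$.
So there is a holomorphic matrix $A(t)$ with $\rho_t(A(t))=\p_tf_t$ for small $t\ne0$, and by continuity also for $t=0$.
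Let $G(t)$ be the solution of $G'=-AG$ with $G(0)$ the identity.
Then $f_t(G(t)v)$ is independent of $t$.
Thus $C_0$ is projectively equivalent to the nearby curves $C_t$, and hence free.

If $r(C_0)=0$, then $C_0$ is a union of concurrent lines, which is free.
If $r(C_0)=1$ and $C_0$ is not free, then $\tau(C_0)=(d-1)(d-2)$ by \eqref{dpw}.
As $\tau(C_t)$ is constant, \eqref{tau} gives $ab=a+b$.
So $a=b=2$ and $d=5$, which was excluded.
\end{proof}

For line arrangements, the variation can be bounded in terms of multiplicities.

\begin{cor}
Consider a family of arrangements of $d\ge6$ lines with constant intersection lattice over a disc centered at $0$.
Assume that its members for $t\ne0$ are free with exponents $(a,b)$.
Let $m_1,\dots,m_s$ be the multiplicities of the points at which some cross-ratio of four lines is not constant.
If
\[
\sum_{i=1}^s\binom{m_i-2}2\le\max\{0,a-3\},
\]
then the member for $t=0$ is free.
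\end{cor}

\begin{proof}
Take affine coordinates centered at a point of multiplicity $m$ and moving with it.
Up to a unit, the equation of the arrangement is a binary form of degree $m$.
Its Tjurina algebra is a graded complete intersection of two forms of degree $m-1$.
The class of $\p_tf_t$ lies in the part of degree at least $m$, which has dimension $\binom{m-2}2$.
If all cross-ratios at the point are constant, then the family is trivial there and the class is zero.
So Theorem~\ref{positive} applies.
\end{proof}

We conclude by showing that both restrictions in Theorem~\ref{positive} are needed.

\begin{rmk}\label{sharp}
The family $(C_t)$ of Section~\ref{sec-example} is analytically trivial along its simple singularities.
Along a quadruple point it has the form $uv(u+v)(u+\lambda(t)v)$, where $\lambda(t)$ is a cross-ratio of the four tangents.
Its derivative by $t$ has degree $4$, so it lies in the one-dimensional socle of the Tjurina algebra.
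At $(1:1:1)$ and $(-1:-1:1)$ the four tangents do not depend on $t$.
Only the two points on $z=0$ contribute, where \eqref{slopes} gives the cross-ratio $(1-t^2)/(9-t^2)$.
Hence $\nu(t)\le2=a-2$, while $C_0$ is not free.
\end{rmk}

\begin{rmk}\label{quintic}
The rational quintics
\[
x(xz-ty^2)^2=y^5,\quad t\in\CC,
\]
are known from the classification of cuspidal quintics, see \cite{Nam84} and compare \cite{DS20}.
Each has an $A_4$ point at $(1:0:0)$ and an $E_8$ point at $(0:0:1)$, and $\tau=12$.
A linear logarithmic derivation preserves the two cusps and their tangents, so it is diagonal.
For $t\ne0$ it is then a multiple of $\eps$, and the curves are all projectively equivalent.
They have $r=2$, since $\tau=12$ rules out $r\ge3$ by the refinement of \eqref{dpw} for $2r\ge d$ in \cite[Thm.~3.2]{dPW99}.
So they are free.
For $t=0$ one has $r=1$, and the curve is not free.
This degeneration comes from the jump in the symmetry group, which the proof of Theorem~\ref{positive} shows can destroy freeness only in degree $5$.
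\end{rmk}

\end{document}
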